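\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\triv}{triv}
\newcommand{\pwf}{\mathcal P(\omega)/\mathrm{fin}}
\newcommand{\rs}{{\restriction}}

\title[Trivial automorphisms and large continuum]
{Trivial automorphisms and large continuum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dow's theorem that every automorphism of $\pwf$
can be trivial while the continuum is arbitrarily large.
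\end{abstract}

\maketitle

\section{Introduction}

An automorphism of the Boolean algebra $\pwf$ is \emph{trivial} if it comes
from a bijection between two cofinite subsets of $\omega$. Non-trivial
automorphisms exist under CH, by W.~Rudin \cite{Rudin}, and Shelah
\cite{Sh82} built a model that has none. They are also excluded by PFA
\cite{ShSt88}, by OCA together with MA \cite{Vel}, and by OCA alone
\cite{DFV}. They are not excluded by MA with a large continuum
\cite{ShSt02}. Dow \cite{Dow} proved that their absence is consistent with
$\mathfrak c>\aleph_2$, and the revised version of his paper obtains MA as
well. We prove his theorem, from the same hypotheses and with MA included,
as Theorem \ref{main}.

The framework is inherited. As in \cite{ShSt88}, one splits a gap
generically and then freezes its image. As in \cite{Dow}, the gap is built
along an $\omega_1$-chain of intermediate models, cofinal in a stage where
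$\diamondsuit$ has guessed the automorphism. The splitting poset is Shelah's
\cite{Sh82}, in essentially the form given in \cite{ShSt94}, where generic
conditions are also used to preserve predense sets. The chain condition of
the freezing poset is proved by Todorcevic's argument for OCA \cite{Tod}.

The simplification comes from Lemma \ref{mainlemma}. It says that if an
automorphism sends each generic splitting $x$ of a countable gap into the
extension generated by $x$, then it is trivial off the domain of a single
condition. This is a relative of Veli\v ckovi\'c's theorem on automorphisms
covered by countably many Borel functions \cite{Vel}, and its proof shares
with \cite[\S4]{Dow} the idea of comparing names for the images of several
generic sets. Given the lemma, every step of the construction, limit or
successor, consists of restricting one generic real to a set in a fixed
maximal ideal. We therefore need neither the two coherence principles of
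\cite{Dow} and the posets that force them, nor ideals that are ccc over fin,
nor a separate sealing construction. Apart from textbook facts about forcing
\cite{Kunen}, we quote only a theorem of Shelah on $\diamondsuit$, and only
when the continuum is to be the successor of a cardinal of countable
cofinality.

A \emph{real} is a subset of $\omega$, identified with its characteristic
function, and $x+y$ is the symmetric difference. A \emph{partial function}
is always one from $\omega$ to $2$. For partial functions $p,q$ and a real
$x$, we write $p\sqsubseteq x$ if $x$ extends $p$, and $p\sqsubseteq^*x$ if
this holds with finitely many exceptions. We write $p\perp q$ if $p\cup q$
is not a function. We obtain $p+x$ from $p$ by flipping its values on
$x\cap\dom p$.

Throughout, $F:\mathcal P(\omega)\to\mathcal P(\omega)$ denotes a function
that induces an automorphism of $\pwf$. For a partial function $p$, let
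$\hat F(p)$ be the characteristic function of $F(p^{-1}\{1\})$ restricted to
$F(\dom p)$. Since $F$ respects intersections mod finite,
\begin{equation}\label{hat}
p\sqsubseteq^*x\quad\text{implies}\quad \hat F(p)\sqsubseteq^*F(x).
\end{equation}
Let $\triv(F)$ consist of the sets $a$ for which some $h\in\omega^\omega$
satisfies
\[
F(z)\cap F(a)=^*h^{-1}[z]\cap F(a)\qquad\text{for all }z\subseteq\omega .
\]

\section{Tools for ruling out an automorphism}

\begin{proposition}\label{ideal}
The family $\triv(F)$ is an ideal containing the finite sets. If
$\omega\in\triv(F)$, then $F$ induces a trivial automorphism.
\end{proposition}

\begin{proof}
Clearly $\triv(F)$ contains the finite sets and is closed under subsets. If
$h,h'$ are witnesses for $a,a'$, then the function equal to $h$ on $F(a)$
and to $h'$ elsewhere is a witness for $a\cup a'$.

Let $h$ be a witness for $\omega$. Its fibers are finite, since $F(\{i\})$
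is finite for each $i$. Its range is cofinite, since
$F(\omega\setminus\ran h)$ is finite. Only finitely many fibers have more
than one point, since the set of least elements of fibers is almost equal to
some $F(z)$, and so to $h^{-1}[z]$. Thus $h$ restricts to a bijection between
cofinite sets, whose inverse induces the automorphism.
\end{proof}

The next lemma is a special case of a theorem of Koppelberg \cite{Kop}.

\begin{lemma}\label{chain}
If $B_0\subseteq B_1\subseteq\cdots$ are subalgebras with union
$\mathcal P(\omega)$, then $B_k=\mathcal P(\omega)$ for some $k$.
\end{lemma}

\begin{proof}
Call $u$ large if no $B_k$ includes $\mathcal P(u)$, and suppose that
$u_0=\omega$ is large. Given a large $u_n$, take $k\geq n$ with
$u_n\in B_k$, and split $u_n$ into two sets outside $B_k$. One of them is
large. Call it $u_{n+1}$ and call the other $v_n$. The sets $v_n$ are
pairwise disjoint and $v_n\notin B_n$.

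Partition $\omega$ into infinite sets $I_j$ ($j\in\omega$), put
$w_j=\bigcup_{n\in I_j}v_n$, and choose $n_j\in I_j$ with $w_j\in B_{n_j}$.
The set $z=\bigcup_jv_{n_j}$ lies in $B_{n_j}$ for some $j$. Then
$v_{n_j}=z\cap w_j\in B_{n_j}$, a contradiction.
\end{proof}

Automorphisms will be destroyed by making them send a split gap to a Luzin
gap.

\begin{definition}
An \emph{obstruction} is an uncountable set $R$ of pairs of partial
functions such that
\begin{enumerate}
\item some real $x$ satisfies $p\sqsubseteq^*x$ for all $(p,q)\in R$, and
\item $q\perp q'$ for all distinct $(p,q),(p',q')\in R$.
\end{enumerate}
\end{definition}

An obstruction remains one in every extension that preserves $\omega_1$.

\begin{proposition}\label{noobs}
No subset of the graph of $\hat F$ is an obstruction.
\end{proposition}

\begin{proof}
Suppose that $R$ is one, with $x$ as in (1). By \eqref{hat}, the set
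$\{n\in\dom q:q(n)\neq F(x)(n)\}$ is finite for each $(p,q)\in R$. Two
members of $R$ give the same finite set, and they violate (2).
\end{proof}

\begin{lemma}\label{freeze}
Let $\langle N_\alpha:\alpha<\omega_1\rangle$ be a non-decreasing sequence
of transitive models of ZFC such that every real lies in one of them. For
each $\alpha$, let $q_\alpha\in N_{\alpha+1}$ be a partial function with no
total extension in $N_\alpha$. Then
\[
Q=\{u\in[\omega_1]^{<\aleph_0}:q_\alpha\perp q_\beta
\text{ for all distinct }\alpha,\beta\in u\},
\]
ordered by reverse inclusion, is ccc.
\end{lemma}

\begin{proof}
Given finite sets $u_\xi\subseteq\omega_1$ ($\xi<\omega_1$), write $q^\xi_i$
for $q_\alpha$, where $\alpha$ is the $i$-th element of $u_\xi$. We prove by
induction on $m$ that if the $u_\xi$ are pairwise disjoint and of size $m$,
then
\begin{equation}\label{diag}
\text{there are $\xi\neq\eta$ such that $q^\xi_i\perp q^\eta_i$ for all
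$i<m$.}
\end{equation}
This is trivial for $m=0$. Suppose that the sets have size $m+1$. Put
$t^\xi_k=\langle q^\xi_i\rs k:i<m\rangle$ and
\begin{align*}
T&=\{(k,t^\xi_k,n,j):\xi<\omega_1,\ k\in\omega,\ q^\xi_m(n)=j\},\\
r_\xi&=\{(n,j):(k,t^\xi_k,n,j)\in T\text{ for every }k\}.
\end{align*}
The set $T$ is coded by a real, so it lies in some $N_\delta$. For all but
countably many $\xi$ the ordinal $\alpha=\max u_\xi$ exceeds $\delta$. Then
$q_\alpha\subseteq r_\xi\in N_\alpha$, so $r_\xi$ is not a function. Hence
there is an $n$ such that $(n,0),(n,1)\in r_\xi$ for uncountably many $\xi$.
Among these, the inductive hypothesis gives $\xi,\eta$ such that, for some
$k$, we have $q^\xi_i\rs k\perp q^\eta_i\rs k$ for all $i<m$. By the
definition of $r_\xi$ and $r_\eta$, there are $\xi',\eta'$ with
\[
t^{\xi'}_k=t^\xi_k,\quad q^{\xi'}_m(n)=0,\qquad
t^{\eta'}_k=t^\eta_k,\quad q^{\eta'}_m(n)=1.
\]
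The pair $\xi',\eta'$ completes the induction.

Now take uncountably many conditions. We may assume that they form a
$\Delta$-system, that their parts $u_\xi$ outside the root have a common
size $m$, and that for some $k$ the functions $q^\xi_i\rs k$ ($i<m$) are
pairwise incompatible and independent of $\xi$. Then
$q^\xi_i\perp q^\eta_j$ whenever $i\neq j$, so \eqref{diag} yields two
compatible conditions.
\end{proof}

\section{Cohen reals and Luzin gaps}

In this section and the next, $\kappa>\omega_1$ is regular and
$\langle P_\xi,\dot Q_\eta:\xi\leq\kappa,\eta<\kappa\rangle$ is any finite
support ccc iteration in which Cohen forcing occurs cofinally often. We work
in a $P_\kappa$-generic extension $V[G]$, and call the models $V[G_\mu]$
($\mu<\kappa$) the \emph{stages}. We use two standard facts. First, if
$\lambda\leq\kappa$ has uncountable cofinality, then each hereditarily
countable set in $V[G_\lambda]$ lies in $V[G_\mu]$ for some $\mu<\lambda$.
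Second, for any countable poset in a stage, $V[G]$ contains filters generic
over that stage through any given condition.

\begin{definition}
A family $\mathcal A$ of partial functions is \emph{coherent} if any two of
its members disagree at only finitely many points of their common domain. In
that case $S(\mathcal A)$ is the set of partial functions that differ
finitely, as sets of pairs, from the union of a finite (possibly empty)
subfamily of $\mathcal A$. It is ordered by reverse inclusion.
\end{definition}

Two conditions $s,t\in S=S(\mathcal A)$ are compatible exactly when $s\cup t$
is a function. In any case they disagree at only finitely many points, and
each extends to a condition with domain $\dom s\cup\dom t$. A real $x$ is
\emph{$S$-generic} over a model $N$ if the filter
$\{s\in S:s\sqsubseteq x\}$ is generic over $N$. We then write $\tau[x]$ for
the value of a name $\tau\in N$. We use the same language for pairs of reals
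and $S\times S$.

\begin{proposition}\label{generic}
Let $\mathcal A\in N$ be coherent, let $S=S(\mathcal A)$, and let $x$ be
$S$-generic over $N$.
\begin{enumerate}
\item $s\sqsubseteq^*x$ for all $s\in S$.
\item If $d\in N$ is almost disjoint from $\dom s$ for every $s\in S$, and
in particular if $d$ is finite, then $x+d$ is $S$-generic over $N$.
\item If $z\in N$ and $(x,x')$ is $S\times S$-generic over $N$, then
$(x\cap z)\cup(x'\setminus z)$ and $(x'\cap z)\cup(x\setminus z)$ are
$S$-generic over $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the conditions whose domain includes $\dom s$ are dense. For (2),
the map $s\mapsto s+d$ is an automorphism of $S$ that lies in $N$. For (3),
the pairs of conditions with equal domains are dense in $S\times S$, and
exchanging their values outside $z$ is an automorphism of this dense set.
\end{proof}

\begin{definition}
Let $\mathcal A$ be a countable coherent family in a stage $N$. A pair
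$(p,q)$ of partial functions is an \emph{avoiding pair for $\mathcal A$ over
$N$} if there is a real $x\in V[G]$, $S(\mathcal A)$-generic over $N$, such
that $p\sqsubseteq x$ and $q$ has no total extension in $N[x]$.
\end{definition}

Note that $\mathcal A\cup\{p\}$ is then coherent, by Proposition
\ref{generic}(1).

\begin{lemma}\label{kill}
Let $\lambda<\kappa$ have cofinality $\omega_1$, let
$\langle\mu_\alpha:\alpha<\omega_1\rangle\in V$ be non-decreasing and cofinal
in $\lambda$, and put $N_\alpha=V[G_{\mu_\alpha}]$. Suppose that
$\langle(p_\alpha,q_\alpha):\alpha<\omega_1\rangle\in V[G_\lambda]$ and that,
for each $\alpha$,
\begin{enumerate}
\item $\langle(p_\beta,q_\beta):\beta<\alpha\rangle\in N_\alpha$, and
\item $(p_\alpha,q_\alpha)$ is an avoiding pair for
$\{p_\beta:\beta<\alpha\}$ over $N_\alpha$.
\end{enumerate}
Then, in $V[G_\lambda]$, some ccc poset of size at most $\aleph_1$ forces
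that a subset of $\{(p_\alpha,q_\alpha):\alpha<\omega_1\}$ is an
obstruction.
\end{lemma}

\begin{proof}
For $\alpha\leq\omega_1$ let $S_\alpha=S(\{p_\beta:\beta<\alpha\})$, and put
$S=S_{\omega_1}$. These posets form a continuous chain, and $S_\alpha$ is
countable for $\alpha<\omega_1$.

Let $x_\alpha$ witness (2). Each condition of $S_{\alpha+1}$ is extended by a
finite modification of $x_\alpha$. So a subset of $S_\alpha$ is predense in
$S_{\alpha+1}$ provided that every finite modification of $x_\alpha$ extends
one of its members. These modifications are $S_\alpha$-generic over
$N_\alpha$, so this criterion applies to every predense subset of $S_\alpha$
in $N_\alpha$. By induction on $\gamma$, such a set is predense in $S_\gamma$
whenever $\alpha\leq\gamma\leq\omega_1$. Thus
\begin{equation}\label{seal}
\text{every predense subset of $S_\alpha$ in $N_\alpha$ is predense in $S$.}
\end{equation}
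If $\tau\in N_\alpha$ is an $S_\alpha$-name for a real, the criterion also
applies to
\[
D_{\alpha,\tau}=\{s\in S_\alpha:(\exists n\in\dom q_\alpha)\
s\Vdash_{S_\alpha}\tau(n)\neq q_\alpha(n)\}.
\]
Indeed, for finite $d$ the real $\tau[x_\alpha+d]$ lies in
$N_\alpha[x_\alpha]$, and so does not extend $q_\alpha$. Since
$D_{\alpha,\tau}\in N_{\alpha+1}$, it is predense in $S$ by \eqref{seal} for
$\alpha+1$. Predensity is absolute, and from now on we work in
$V[G_\lambda]$.

To see that $S$ is ccc, let $A$ be a maximal antichain. The conditions of
$S_\delta$ have codes in
$[\delta]^{<\aleph_0}\times[\omega\times2]^{<\aleph_0}$. Fix a
$P_\lambda$-name for the set of codes of members of $A$. The membership of
any one code is decided by a countable maximal antichain of $P_\lambda$,
which is contained in some $P_{\mu_\alpha}$. Hence
$A\cap S_\delta\in N_\delta$ for a club of $\delta<\omega_1$. Also
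$A\cap S_\delta$ is predense in $S_\delta$ for a club of $\delta$. For
$\delta$ in both clubs, \eqref{seal} gives $A=A\cap S_\delta$, so $A$ is
countable.

Let $x$ be $S$-generic over $V[G_\lambda]$. Then $p_\alpha\sqsubseteq^*x$ for
all $\alpha$. By \eqref{seal}, $x$ is $S_\alpha$-generic over $N_\alpha$.
Since $x$ extends a member of each $D_{\alpha,\tau}$, the function $q_\alpha$
has no total extension in $N_\alpha[x]$. Every real of $V[G_\lambda][x]$ lies
in some $N_\alpha[x]$, because a nice $S$-name for it is countable, and so is
an $S_\alpha$-name in $N_\alpha$ for some $\alpha$. Therefore the poset $Q$
of Lemma \ref{freeze} is ccc in $V[G_\lambda][x]$.

It follows that $S\times Q$ is ccc in $V[G_\lambda]$. As $Q$ is ccc and
contains all singletons, some $u\in Q$ forces the union $\Gamma$ of the
generic filter to be uncountable. Below $(\emptyset,u)$, the poset
$S\times Q$ forces that $\{(p_\alpha,q_\alpha):\alpha\in\Gamma\}$ is an
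obstruction.
\end{proof}

\section{Generic reals whose images avoid all names}

Now let $F\in V[G]$ induce an automorphism. We look for avoiding pairs of the
form $(p,\hat F(p))$. All generic reals in this section are taken from
$V[G]$. No stage is assumed to be closed under $F$.

\begin{lemma}\label{mainlemma}
Let $\mathcal A$ be a countable coherent family in a stage $N$, and let
$S=S(\mathcal A)$. Suppose that $F(x)\in N[x]$ for every $x$ that is
$S$-generic over $N$. Then $\omega\setminus\dom s\in\triv(F)$ for some
$s\in S$.
\end{lemma}

\begin{proof}
Choose $s_0\subseteq s_1\subseteq\cdots$ in $S$ so that the domain of every
condition is contained in some $\dom s_k$. Choose sets
$e_0\subseteq e_1\subseteq\cdots$ with $k\subseteq e_k=^*F(\dom s_k)$. The
hypothesis on $N$ passes to later stages, so we may assume that
$\langle e_k:k\in\omega\rangle\in N$. Call a set \emph{small} if it is
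contained in some $e_k$, and write $v\sim w$ if $v+w$ is small. Our aim is to
find one $h$ with $F(z)\sim h^{-1}[z]$ for all $z$.

\begin{claim}\label{c1}
There is a stage $M_0\supseteq N$ with the following property. If $x$ is
$S$-generic over $M_0$, and both $w\subseteq\omega$ and $F(x)\cap w$ lie in
$N$, then $w$ is small.
\end{claim}

Let $T=S(\{e_k\times\{0\}:k\in\omega\})$, let $y$ be $T$-generic over $N$,
and choose $d$ with $F(d)=^*y$. Since $y$ is almost disjoint from each $e_k$,
the set $d$ is almost disjoint from the domain of each member of $S$. Let
$M_0\supseteq N$ be a stage containing $y$ and $d$.

Take $x$ and $w$ as in the claim. Then $u=x+d$ is $S$-generic over $M_0$, by
Proposition \ref{generic}(2). By the product lemma, $y$ is $T$-generic over
$N[u]$. Now $y=^*F(x)+F(u)$ and $F(u)\in N[u]$, so $y\cap w\in N[u]$. Hence
a single condition $t\in T$ decides all of $y\cap w$. This requires
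$w\subseteq\dom t$, so $w$ is small.

\begin{claim}\label{c2}
For any two reals $z_0,z_1$ there is an $h\in\omega^\omega\cap N$ such that
$F(z_0)\sim h^{-1}[z_0]$ and $F(z_1)\sim h^{-1}[z_1]$.
\end{claim}

Let $M\supseteq M_0$ be a stage containing $z_0,z_1,F(z_0),F(z_1)$, and let
$(x,x')$ be $S\times S$-generic over $M$. Fix a name $\tau\in N$ for a real
with $\tau[x]=F(x)$. Say that $i\notin\dom s$ is a \emph{pivot for $n$ below
$s$} if there is a condition $t\supseteq s$ such that $t$ and $t+\{i\}$ force
opposite values on $\tau(n)$.

If $s$ does not decide $\tau(n)$, then such a pivot exists. Indeed, among the
pairs $t,t'\supseteq s$ that have equal domains and force opposite values,
take one with the fewest disagreements, and let $i$ be a point of
disagreement. By adding the same new values to $t$ and $t'$, we can arrange
that $t+\{i\}$ decides $\tau(n)$. By minimality it forces the same value as
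$t'$, so $i$ is a pivot.

Let $z$ be $z_0$ or $z_1$, and put
\[
y_0=(x\cap z)\cup(x'\setminus z),\qquad y_1=(x'\cap z)\cup(x\setminus z).
\]
These reals are generic by Proposition \ref{generic}(3), so there are names
$\sigma_0,\sigma_1\in N$ with $\sigma_j[y_j]=F(y_j)$. Since
$x=(y_0\cap z)\cup(y_1\setminus z)$, there is a $k$ such that
\begin{equation}\label{mix}
\text{for all $n\geq k$,}\qquad
\tau[x](n)=
\begin{cases}
\sigma_0[y_0](n)&\text{if }n\in F(z),\\
\sigma_1[y_1](n)&\text{if }n\notin F(z).
\end{cases}
\end{equation}
This is a statement about $(x,x')$ with parameters in $M$. So it is forced
over $M$ by a condition $(s,s')$ that $(x,x')$ extends. We may use the same
$k$ and $(s,s')$ for both choices of $z$.

Suppose that $n\geq k$ and that $i$ is a pivot for $n$ below $s$, witnessed
by $t$. Take a pair $(u,u')$ that is generic over $M$ and extends $(t,s')$.
Then $(u,u')$ and $(u+\{i\},u')$ are both generic and extend $(s,s')$, so
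both satisfy \eqref{mix}. Passing from one to the other changes the left side
of \eqref{mix}. It leaves $y_0$ unchanged if $i\notin z$, and it leaves $y_1$
unchanged if $i\in z$. Therefore
\[
n\in F(z)\quad\text{if and only if}\quad i\in z.
\]

Let $w$ be the set of $n$ for which $s$ decides $\tau(n)$. Both $w$ and
$F(x)\cap w$ lie in $N$, so $w$ is small by Claim \ref{c1}. For $n\notin w$
let $h(n)$ be the least pivot for $n$ below $s$, and let $h$ be $0$ on $w$.
Then $h\in N$, and $F(z)$ agrees with $h^{-1}[z]$ outside $w\cup k$ for both
choices of $z$. This proves Claim \ref{c2}.

\medskip

Fix a real $x^*$ that is $S$-generic over $M_0$.

\begin{claim}\label{c3}
If $h,h'\in\omega^\omega\cap N$ and
$h^{-1}[x^*]\sim F(x^*)\sim(h')^{-1}[x^*]$, then $h$ and $h'$ agree outside a
small set.
\end{claim}

Choose $k$ so that the three sets agree outside $e_k$. Some
$s\sqsubseteq x^*$ forces, over $N$, that the generic real takes equal values
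at $h(n)$ and $h'(n)$ for all $n\notin e_k$. Put
$w=h^{-1}[\dom s]\setminus e_k$. Then
$F(x^*)\cap w=\{n\in w:s(h(n))=1\}$ lies in $N$, so $w$ is small by Claim
\ref{c1}. If $n\notin w\cup e_k$, then $h(n)\notin\dom s$. Hence
$h'(n)=h(n)$, since otherwise an extension of $s$ would take different values
at these two points. This proves Claim \ref{c3}.

\medskip

By Claim \ref{c2}, fix $h\in N$ with $F(x^*)\sim h^{-1}[x^*]$. Given any real
$z$, apply Claim \ref{c2} to $x^*$ and $z$. The resulting function agrees
with $h$ outside a small set, by Claim \ref{c3}, and so
$F(z)\sim h^{-1}[z]$. Thus $\mathcal P(\omega)$ is the increasing union of
the subalgebras
\[
B_k=\{z:F(z)\setminus e_k=^*h^{-1}[z]\setminus e_k\}.
\]
By Lemma \ref{chain}, some $B_k$ equals $\mathcal P(\omega)$. Then $h$
witnesses that $\omega\setminus\dom s_k\in\triv(F)$.
\end{proof}

\begin{corollary}\label{step}
Let $\mathcal I\supseteq\triv(F)$ be a maximal proper ideal on $\omega$. Let
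$\mathcal A$ be a countable coherent family in a stage $N$, all of whose
members have domain in $\mathcal I$. Then there is a $p$ with domain in
$\mathcal I$ such that $(p,\hat F(p))$ is an avoiding pair for $\mathcal A$
over $N$.
\end{corollary}

\begin{proof}
Every $s\in S(\mathcal A)$ has domain in $\mathcal I$, so
$\omega\setminus\dom s\notin\triv(F)$. By Lemma \ref{mainlemma} there is an
$x$, $S(\mathcal A)$-generic over $N$, with $F(x)\notin N[x]$. Let
$M\supseteq N$ be a stage containing $x$ and $F(x)$, and let $c$ be a Cohen
real over $M$. Choose $a$ with $F(a)=^*c$. Replacing $a$ and $c$ by their
complements if necessary, we may assume that $a\in\mathcal I$. Put
$p=x\rs a$.

Suppose that a real $y\in N[x]$ extends $\hat F(p)$. By \eqref{hat}, the set
$y+F(x)$ is almost disjoint from $c$. It lies in $M$, so it is finite. This
contradicts $F(x)\notin N[x]$.
\end{proof}

\section{Finishing the proof}

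Let $S^\kappa_1=\{\lambda<\kappa:\cf(\lambda)=\omega_1\}$. We first put
$\diamondsuit$ into the form in which it will be used.

\begin{lemma}\label{guess}
Suppose that $\kappa>\omega_1$ is regular and that GCH below $\kappa$ and
$\diamondsuit(S^\kappa_1)$ hold. Then there are sets $D_\lambda$
$(\lambda\in S^\kappa_1)$ with the following property. Let
$A\subseteq H(\kappa)$, and let $\Psi$ map
$\bigcup_{\alpha<\omega_1}{}^{\alpha+1}\kappa$ into $\kappa\times A$. Then
there are $\lambda\in S^\kappa_1$ and an increasing cofinal
$\nu:\omega_1\to\lambda$ such that $D_\lambda\subseteq A$ and
\[
\Psi(\nu\rs(\alpha+1))\in\lambda\times D_\lambda
\qquad\text{for all }\alpha<\omega_1.
\]
\end{lemma}

\begin{proof}
Enumerate $H(\kappa)$ in order type $\kappa$, and let $H_\lambda$ be the set
of its first $\lambda$ elements. Let $E$ be the set of
$\lambda\in S^\kappa_1$ that admit an increasing cofinal
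$\nu:\omega_1\to\lambda$ whose proper initial segments all lie in
$H_\lambda$. This set is stationary: inside any club we can choose
$\nu(\alpha)$ recursively so that $\nu\rs\alpha\in H_{\nu(\alpha)}$.

Moreover $\diamondsuit(E)$ holds. If $\chi^{\aleph_0}<\kappa$ for all
$\chi<\kappa$, then for a club of $\lambda$ every bounded sequence in
$\lambda$ of countable length lies in $H_\lambda$. So
$S^\kappa_1\setminus E$ is non-stationary, and $\diamondsuit(S^\kappa_1)$
suffices. Otherwise $\kappa=\chi^+=2^\chi$ with $\cf(\chi)=\omega$. Then we
apply Shelah's theorem \cite{Sh10}: if $\kappa=\chi^+=2^\chi$, then
$\diamondsuit(E)$ holds for every stationary
$E\subseteq\{\lambda<\kappa:\cf(\lambda)\neq\cf(\chi)\}$.

Hence there are sets $D_\lambda$ such that each $A\subseteq H(\kappa)$
satisfies $D_\lambda=A\cap H_\lambda$ for stationarily many $\lambda\in E$.
Given $A$ and $\Psi$, choose such a $\lambda$ in the club of those for which
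$\Psi$ maps $H_\lambda\cap\dom\Psi$ into $\lambda\times H_\lambda$, and let
$\nu$ witness that $\lambda\in E$.
\end{proof}

\begin{theorem}[Dow]\label{main}
Suppose that $\kappa>\omega_1$ is regular and that GCH below $\kappa$ and
$\diamondsuit(S^\kappa_1)$ hold. Then some finite support ccc iteration
$\langle P_\xi,\dot Q_\eta:\xi\leq\kappa,\eta<\kappa\rangle$ forces that MA
holds, that $\mathfrak c=\kappa$, and that every automorphism of $\pwf$ is
trivial.
\end{theorem}

\begin{proof}
Fix sets $D_\lambda$ as in Lemma \ref{guess}. Each iterand will be a poset on
an ordinal below $\kappa$, so with the usual conventions
$P_\mu\subseteq P_\kappa\subseteq H(\kappa)$. By a \emph{nice name} we mean
one for a subset of $\omega\times2$. Each nice $P_\kappa$-name lies in
$H(\kappa)$ and is a $P_\mu$-name for some $\mu<\kappa$.

At successor coordinates we carry out the standard bookkeeping for MA. Since
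$\kappa^{<\kappa}=\kappa$, this gives MA and $\mathfrak c=\kappa$. For
$\lambda\in S^\kappa_1$, let $R_\lambda\in V[G_\lambda]$ be the set of values
of those pairs of nice $P_\lambda$-names that belong to $D_\lambda$. If, in
$V[G_\lambda]$, some ccc poset of size at most $\aleph_1$ forces that a
subset of $R_\lambda$ is an obstruction, then $Q_\lambda$ is such a poset. In
all remaining cases we use Cohen forcing.

Suppose that $r\in P_\kappa$ forces that $\dot F$ induces a non-trivial
automorphism. By Proposition \ref{ideal}, there is a name $\dot{\mathcal I}$
that $r$ forces to be a maximal proper ideal including $\triv(\dot F)$. Let
$A$ be the set of pairs of nice $P_\kappa$-names that $r$ forces into the
graph of $\hat F$, and fix a well-ordering of $A$.

Work in $V$, and let $\nu$ be any sequence in $\kappa$ of length at most
$\omega_1$. By recursion on $\alpha\in\dom\nu$ we make the following
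definitions.
\begin{enumerate}
\item $\mu_\alpha$ is the least $\mu\geq\nu(\alpha)$ such that $\dot p_\beta$
and $\dot q_\beta$ are $P_\mu$-names for all $\beta<\alpha$.
\item $(\dot p_\alpha,\dot q_\alpha)$ is the first member of $A$ that $r$
forces to be an avoiding pair for $\{\dot p_\beta:\beta<\alpha\}$ over
$V[G_{\mu_\alpha}]$ with $\dom\dot p_\alpha\in\dot{\mathcal I}$.
\end{enumerate}
Inductively, $r$ forces that $\{\dot p_\beta:\beta<\alpha\}$ is coherent and
that its members have domains in $\dot{\mathcal I}$. So the pair in (2)
exists, by Corollary \ref{step} and the maximal principle. Step $\alpha$
depends only on $\nu\rs(\alpha+1)$, so we may define
\[
\Psi(\nu\rs(\alpha+1))=(\mu_\alpha,(\dot p_\alpha,\dot q_\alpha)).
\]

Let $\lambda$ and $\nu$ be given by Lemma \ref{guess}. The corresponding
ordinals $\mu_\alpha$ ($\alpha<\omega_1$) are non-decreasing and cofinal in
$\lambda$, and each $(\dot p_\alpha,\dot q_\alpha)$ is a pair of
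$P_\lambda$-names in $D_\lambda$. Let $G$ be generic with $r\in G$. The pairs
$(p_\alpha,q_\alpha)$ belong to $R_\lambda$ and satisfy the hypotheses of
Lemma \ref{kill}. By the choice of $Q_\lambda$, some subset of $R_\lambda$ is
an obstruction in $V[G_{\lambda+1}]$, and hence in $V[G]$. But
$D_\lambda\subseteq A$, so $R_\lambda$ is contained in the graph of $\hat F$.
This contradicts Proposition \ref{noobs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DFV} B. De Bondt, I. Farah and A. Vignati,
\emph{Trivial isomorphisms between reduced products}, arXiv:2307.06731.

\bibitem{Dow} A. Dow,
\emph{Automorphisms of $\pwf$ and large continuum}, arXiv:2207.10557 (2022).
Section numbers refer to this version. Revised version at
\texttt{webpages.charlotte.edu/adow/AutoLargeCfinal.pdf}.

\bibitem{Kop} S. Koppelberg,
\emph{Boolean algebras as unions of chains of subalgebras},
Algebra Universalis \textbf{7} (1977), 195--203.

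\bibitem{Kunen} K. Kunen,
\emph{Set theory: an introduction to independence proofs},
North-Holland, 1980.

\bibitem{Rudin} W. Rudin,
\emph{Homogeneity problems in the theory of \v Cech compactifications},
Duke Math. J. \textbf{23} (1956), 409--419.

\bibitem{Sh82} S. Shelah,
\emph{Proper forcing}, Lecture Notes in Math. 940, Springer, 1982.

\bibitem{Sh10} S. Shelah,
\emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2151--2161.

\bibitem{ShSt88} S. Shelah and J. Stepr\=ans,
\emph{PFA implies all automorphisms are trivial},
Proc. Amer. Math. Soc. \textbf{104} (1988), 1220--1225.

\bibitem{ShSt94} S. Shelah and J. Stepr\=ans,
\emph{Somewhere trivial autohomeomorphisms},
J. London Math. Soc. (2) \textbf{49} (1994), 569--580.

\bibitem{ShSt02} S. Shelah and J. Stepr\=ans,
\emph{Martin's axiom is consistent with the existence of nowhere trivial
automorphisms}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2097--2106.

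\bibitem{Tod} S. Todorcevic,
\emph{Partition problems in topology}, Contemp. Math. 84,
Amer. Math. Soc., 1989.

\bibitem{Vel} B. Veli\v ckovi\'c,
\emph{OCA and automorphisms of $\pwf$},
Topology Appl. \textbf{49} (1993), 1--13.

\end{thebibliography}

\end{document}
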